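\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{{\operatorname{sm}}}
\newcommand{\sing}{{\operatorname{sing}}}
\newcommand{\length}{\operatorname{length}}

\title{Counting the non--uniform points of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\bP^{n+1}$, $n\geq2$, be an irreducible, reduced complex hypersurface of degree $d$ whose singular locus has dimension $s$. We study the points outside $X$ from which the projection of $X$ has monodromy group smaller than $S_d$. We prove that the closure of this locus is a union of at most $n^2(2d^4)^{s+4}$ linear spaces, each of dimension at most $\min\{n-1,s+1\}$. If $X$ is smooth, there are fewer than $2(n+1)(n+2)d^3$ such points. The quadratic growth in $n$ is optimal for every even $d\geq4$. For smooth quartics we find the exact maximum in each dimension, and the hypersurfaces attaining it.
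\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\bP^{n+1}$ be an irreducible, reduced complex hypersurface of degree $d$. The projection from a point $P\notin X$ is a finite map $\pi_P:X\to\bP^n$. Its monodromy group $M(\pi_P)$ is a transitive subgroup of $S_d$, and it equals $S_d$ when $P$ is general. The purpose of this paper is to count the exceptions.

\begin{defn}
A point $P\notin X$ is \emph{non--uniform} if $M(\pi_P)\neq S_d$. The set of these points is denoted by $\cW(X)$.
\end{defn}

Pirola and Schlesinger \cite{PS} showed that $\cW(X)$ is finite for plane curves, and the same was proved for smooth surfaces in \cite{CMS}. Cifani, Cuzzucoli and Moschetti \cite[Theorems 1.2 and 1.3]{CCM} obtained finiteness for all smooth hypersurfaces. For arbitrary $X$ they showed that, apart from one possible class of exceptions, $\cW(X)$ lies in finitely many linear spaces of codimension $2$. Cifani and Moschetti \cite{CM} removed the exceptions, and also allowed centres in the smooth locus of $X$, which we do not consider. For a general hypersurface $\cW(X)$ is empty \cite{Ci}.

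These theorems do not estimate the number of points or linear spaces. Estimates are available for special kinds of centres. A smooth hypersurface of degree at least $4$ has at most $n+2$ outer Galois points \cite{Yo}; see \cite{FT} for normal hypersurfaces. Quasi--Galois points, which are tied to complex reflections, have been studied for plane curves, Fermat hypersurfaces and quartic surfaces \cite{FMT,MTakahashi,MTaki}. A non--uniform point, however, need not come from an automorphism of $X$, and a direct use of B\'ezout's theorem gives only a bound exponential in $n$.

Our main result is an effective form of \cite[Theorem 1.2]{CCM}. The exponent in it depends on the dimension of the singular locus, rather than on $n$.

\begin{thm}\label{thm:main}
Let $X\subset\bP^{n+1}$, $n\geq2$, be an irreducible, reduced hypersurface of degree $d$. Let $s=\dim X^\sing$, with $s=-1$ if $X$ is smooth. Then
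$$\cW(X)=(L_1\cup\dots\cup L_r)\smallsetminus X,$$
where the $L_i$ are linear spaces of dimension at most $\min\{n-1,s+1\}$, and
$$r\leq n^2\,(2d^4)^{s+4}.$$
\end{thm}

In the smooth case a finer count lowers the power of $d$.

\begin{thm}\label{thm:smooth}
A smooth hypersurface of degree $d$ and dimension $n\geq2$ has fewer than $2(n+1)(n+2)\,d^3$ non--uniform points.
\end{thm}

The Fermat hypersurface of even degree $d\geq4$ has at least $n+2+d\binom{n+2}{2}$ non--uniform points. Together with the cones over it, it shows that the order $n^2$ in both theorems, and the bound on $\dim L_i$, cannot be improved (Example \ref{ex:fermat}). In degree $4$ we obtain the optimal bound.

\begin{thm}\label{thm:quartic}
Let $X$ be a smooth quartic of dimension $n$. If $n\geq3$, then $|\cW(X)|\leq(n+2)(2n+3)$, with equality exactly for the Fermat quartic. If $n=2$, then $|\cW(X)|\leq40$, with equality exactly for the quartic invariant of the reflection group $G_{29}$. Both equality cases are up to projective equivalence.
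\end{thm}

The proofs rest on two facts. First, the loci of centres along which the degree of the branch locus drops are linear. The argument for this is an elementary variant of the focal method of \cite{CCM}, and is close to Segre's theorem on the centres of non--birational projections \cite{CC}. Second, along a cone of bitangent lines the gradients of the equation of $X$ at the two points of contact are equal, and not just proportional, provided $s\leq n-3$. This puts every non--uniform point in the kernel of the Hessian matrix along a subscheme of codimension at most $2$ in $X$. The count can then be made on a single surface section.

We do not know whether the dependence on $d$ and $s$ in our bounds is necessary. In particular, we leave open the following.

\begin{que}
Is $|\cW(X)|\leq n+2+d\binom{n+2}{2}$ for smooth $X$, except for finitely many pairs $(n,d)$? For arbitrary $X$, is $r$ bounded by a polynomial in $n$ and $d$?
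\end{que}

\medskip
\textbf{Plan of the paper.} Section \ref{sec:prelim} relates the monodromy group to the degree of the branch locus. Sections \ref{sec:linear} and \ref{sec:hessian} establish the two facts above. The theorems are proved in Section \ref{sec:count}.

\medskip
\textbf{Notation.} We assume $n\geq2$ and $d\geq3$, as $\cW(X)$ is empty for $d\leq2$. We set $U=\bP^{n+1}\smallsetminus X$ and $\delta=d(d-1)$. A point of $\bP^{n+1}$ and a vector representing it are denoted by the same letter. We write $F$ for an equation of $X$, $F_P=\nabla F\cdot P$ for its polar, and $H$ for its Hessian matrix, so that $H(y)P=\nabla F_P(y)$. The join of two varieties is $J(\cdot,\cdot)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branch locus}
Let $\Delta(P,x)$ be the discriminant of $F(x+tP)$ with respect to $t$. It is a form of bidegree $(\delta,\delta)$. For $P\in U$, the equation $\Delta(P,\cdot)=0$ defines a cone $K_P$ with vertex $P$ over a hypersurface $B_P\subset\bP^n$. We give both the reduced structure and set
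$$\rho(P)=\deg B_P\leq\delta,\qquad U_j=\{P\in U\mid\rho(P)\leq j\}.$$
Let $R_P$ be the cycle cut on $X$ by $F_P$. It has degree $\delta$, and $B_P$ is the image of its support. If $E$ is a component of $R_P$ not contained in $X^\sing$, then at a general $y\in E$ we have
\begin{equation}\label{eq:tangent}
T_yX=\langle T_yE,P\rangle=T_yJ(P,E),
\end{equation}
because $\pi_P|_E$ is finite, hence generically an immersion.

Given vectors $x_1,x_2$, consider the binary form $g(u,v)=\Delta(P,ux_1+vx_2)$. Let $D_{x_1,x_2}(P)$ be the determinant of the Sylvester matrix of its partial derivatives $g_u,g_v$. This is a form of degree $2\delta(\delta-1)$ in $P$.

\begin{lem}\label{lem:equations}
Each $U_j$ is cut out in $U$ by forms of degree at most $2\delta^2$. The form $D_{x_1,x_2}$ vanishes at $P\in U$ to order at least $\delta-\rho(P)$. If $\rho(P)=\delta$, then $D_{x_1,x_2}(P)\neq0$ for general $x_1,x_2$.
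\end{lem}
\begin{proof}
The Sylvester matrix has size $2\delta-2$, and its entries have degree $\delta$ in $P$. If $g\neq0$ has $k$ distinct roots, then $\gcd(g_u,g_v)$ has degree $\delta-k$, and this is the corank of the matrix. So the corank is always at least $\delta-\rho(P)$, with equality for general $x_1,x_2$. Thus $U_j$ is defined by minors of these matrices. Finally, a determinant vanishes to order at least the corank.
\end{proof}

\subsection{Monodromy}
We use Zariski's theorem: if a line $\ell$ meets a reduced hypersurface $B\subset\bP^n$ in $\deg B$ distinct points, then $\pi_1(\ell\smallsetminus B)\to\pi_1(\bP^n\smallsetminus B)$ is surjective \cite[Chapter 4]{Di}. In particular $M(\pi_P)$ is generated by the local monodromies around the components of $B_P$. If $\rho(P)=\delta$ these are transpositions, and so $M(\pi_P)=S_d$. Hence $\cW(X)\subset U_{\delta-1}$.

Restricting a covering can only shrink its monodromy group. So, for a linear space $\Lambda$ such that $X\cap\Lambda$ is an irreducible, reduced hypersurface of $\Lambda$,
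\begin{equation}\label{eq:section}
\cW(X)\cap\Lambda\subset\cW(X\cap\Lambda).
\end{equation}

\begin{lem}\label{lem:components}
The set $\cW(X)$ is Zariski closed in $U$. Each of its irreducible components is an irreducible component of some $U_j$ with $j<\delta$.
\end{lem}
\begin{proof}
Fix $P_0\in U$ and a line $\ell\not\ni P_0$ meeting $K_{P_0}$ in $\rho(P_0)$ points. Surround these points by small disjoint discs in $\ell$. For $P$ near $P_0$, the set $\ell\cap K_P$ lies in the discs and meets each of them. Over the complement of the discs, the coverings with fibres $X\cap\langle x,P\rangle$ vary continuously with $P$, so they are isomorphic. By Zariski's theorem their monodromy group is $M(\pi_{P_0})$. Therefore $M(\pi_{P_0})\subset M(\pi_P)$ up to conjugation. If $\rho(P)=\rho(P_0)$, each disc contains exactly one point of $K_P$, and Zariski's theorem gives equality.

It follows that $\cW(X)$ is a union of connected components of the locally closed sets $\{\rho=j\}$, and that it is closed in $U$ for the Euclidean topology. Hence it is Zariski closed in $U$. Let $Z$ be a component of $\cW(X)$, let $j$ be the general value of $\rho$ on $Z$, and let $Z'\supset Z$ be a component of $U_j$. The set $Z'\cap\{\rho=j\}$ is open in $Z'$, connected, and meets $\cW(X)$. So it lies in $\cW(X)$, and $Z'=Z$.
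\end{proof}

\subsection{Degrees}
We need the following standard form of B\'ezout's theorem.

\begin{lem}\label{lem:bezout}
Let $Y$ be an irreducible projective variety of dimension $k$. Let $Z\subset Y$ be the zero set of a collection of forms of degree at most $a$, where $a\geq1$. Then the degrees of the irreducible components of $Z$ add up to at most $a^k\deg Y$.
\end{lem}
\begin{proof}
If $Z\neq Y$, cut $Y$ with one of the forms not vanishing on it, and apply induction on $k$ to each component of the intersection.
\end{proof}

\section{The branch locus along a family of centres}\label{sec:linear}

Fix a linear space $L\not\subset X$ of positive dimension. Let $E_1,\dots,E_k$ be the prime divisors of $X$ on which all the polars $F_Q$, $Q\in L$, vanish. They include the divisorial components of $X^\sing$. Let $m_i$ be the multiplicity of $E_i$ in $R_Q$ for general $Q\in L$. Let $A$ be the set of indices $i$ such that $J(L,E_i)$ is a hypersurface, and let $K_L$ be the union of these hypersurfaces.

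\begin{prop}\label{prop:rho}
Let $C\not\subset X$ be an irreducible curve spanning $L$. Then, for general $P\in C$,
\begin{equation}\label{eq:rho}
\rho(P)=\deg K_L+\sum_{i\notin A}\deg E_i+\Big(\delta-\sum_{i=1}^k m_i\deg E_i\Big).
\end{equation}
In particular this value depends only on $L$.
\end{prop}
\begin{proof}
Along a prime divisor of the normalisation of $X$, the order of $F_Q$ is minimal for $Q$ outside a proper linear subspace of $L$. Since $C$ spans $L$, for general $P\in C$ we get $R_P=\sum m_iE_i+R'_P$, where $R'_P$ contains no $E_i$.

Call a component $K$ of $K_P$ \emph{fixed} if it is a cone with vertex containing $L$. The cone $J(P,E_i)$ is fixed exactly when $i\in A$, and then it equals $J(L,E_i)$. If $E$ is a component of $R'_P$, then $J(P,E)$ is not fixed: otherwise, by \eqref{eq:tangent}, every $F_Q$ with $Q\in L$ would vanish on $E$. So the fixed components make up $K_L$, and \eqref{eq:rho} is a consequence of the following.

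\smallskip
\emph{Claim.} Let $K$ be a component of $K_P$ which is not fixed. A general line of $K$ through $P$ contains only one point $y$ of $R_P$. If $y$ lies on a component of $R'_P$, that component has multiplicity one.
\smallskip

After a finite base change, and after removing finitely many points of $C$, the components of $R_P$ and of $K_P$ move in algebraic families with constant multiplicities. Choose a local holomorphic parametrisation $P(\sigma)$ of $C$, and irreducible equations $b(\sigma,x)$ for the cones $K(\sigma)$. A dot denotes the derivative in $\sigma$. If $\dot b$ vanished on $K(\sigma)$ for all $\sigma$, then $K(\sigma)$ would be constant. Its vertex would contain every $P(\sigma)$, hence $L$. So we may assume that $\dot b$ does not vanish identically on $K$.

Differentiating the identity $b(\sigma,x+tP(\sigma))=b(\sigma,x)$ gives
\begin{equation}\label{eq:focus}
\dot b(x+tP)=\dot b(x)-t\,\nabla b(x)\cdot\dot P .
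\end{equation}
Let $y$ be a point of $R_P$ on a general line of $K$ through $P$. It is a general point of a component $E$ of $R_P$ with $J(P,E)=K$. By generic smoothness it extends to a holomorphic section $y(\sigma)\in E(\sigma)$. If $E$ is one of the $E_i$, then $\dot y$ is tangent to $E\subset K$. Otherwise $\dot y$ is tangent to $X$, hence to $K$ by \eqref{eq:tangent}. In both cases, differentiating $b(\sigma,y(\sigma))=0$ gives $\dot b(y)=0$.

By \eqref{eq:focus}, we have $\dot b(y+tP)=-t\,\nabla b(y)\cdot\dot P$. As the line is general, it follows that $\nabla b(y)\cdot\dot P\neq0$. Thus $y$ is the only zero of $\dot b$ on the line away from $P$, which proves the first assertion.

Suppose that $E$ is a multiple component of $R'_P$. Then the differential of $F_P|_X$ vanishes at $y$. Differentiating $F_{P(\sigma)}(y(\sigma))=0$, we get $\nabla F(y)\cdot\dot P=0$. By \eqref{eq:tangent}, this contradicts $\nabla b(y)\cdot\dot P\neq0$.
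\end{proof}

\begin{cor}\label{cor:linear}
Every irreducible component of $U_j$ has the form $L\cap U$, with $L$ a linear space.
\end{cor}
\begin{proof}
Let $Z$ be a component of positive dimension, and let $L$ be its span. Any finite subset of an irreducible variety of positive dimension lies on an irreducible curve in it. So there is an irreducible curve $C\subset\overline Z$ which meets $U$ and spans $L$. Given $Q\in L\cap U$, there is also an irreducible curve $C'$ through $Q$ spanning $L$. By Proposition \ref{prop:rho}, the general point of $C'$ lies in $U_j$. Since $U_j$ is closed in $U$, we get $Q\in U_j$.
\end{proof}

\begin{cor}\label{cor:finite}
If $X$ is smooth, then $U_{\delta-1}$ is finite.
\end{cor}
\begin{proof}
Otherwise it contains $L\cap U$ for a line $L\not\subset X$. By \eqref{eq:rho} there is a prime divisor $E$ with $L\subset T_yX$ for all $y\in E$. Take $P\in L\cap U$. By \eqref{eq:tangent}, the general tangent hyperplane of $J(P,E)$ contains $L$. So $J(P,E)$ is a cone with vertex $L$ over a hypersurface of $\bP^{n-1}$, and its tangent hyperplanes form a family of dimension at most $n-2$. But the hyperplanes $T_yX$, $y\in E$, form a family of dimension $n-1$, since the Gauss map of $X$ is finite.
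\end{proof}

\section{Bitangent lines and the Hessian}\label{sec:hessian}

Throughout this section we assume $s\leq n-3$. This includes all smooth hypersurfaces of dimension $n\geq2$.

For $P\in U$, let $\Sigma_P$ be the subscheme of $X$ defined by $H(y)P=0$. In $\bP^{n+2}$, with coordinates $(y:\lambda)$, consider the set
$$F(y)=F_P(y)=F(y+\lambda P)=F_P(y+\lambda P)=0 .$$
Let $T_P$ be the reduced union of its components of dimension $n-1$ not contained in $\{\lambda=0\}$. It parametrises pairs of points of $R_P$ collinear with $P$. Since $F(P)\neq0$, the linear projections sending $(y:\lambda)$ to $y$, to $y+\lambda P$ and to $\pi_P(y)$ have no base points on $T_P$. They are therefore finite.

\begin{prop}\label{prop:gradient}
Let $P\in U$.
\begin{enumerate}
\item[(a)] We have $\nabla F(y+\lambda P)=\nabla F(y)$ on $T_P$, and the scheme $T_P\cap\{\lambda=0\}$ is a subscheme of $\Sigma_P$.
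\item[(b)] Every multiple component of $R_P$ is contained in $\Sigma_P$.
\item[(c)] If $P\in\cW(X)$, then $\dim\Sigma_P\geq n-2$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $(y:\lambda)$ be a general point of a component $T$ of $T_P$. Then $y$ and $y+\lambda P$ are general points of components of $R_P$, and they lie on the same general line of a component of $K_P$. By \eqref{eq:tangent}, $X$ has the same tangent hyperplane at both points. Hence
$$\nabla F(y+\lambda P)=\mu\,\nabla F(y)$$
for a rational function $\mu$ on $T$. This function is regular wherever $y\notin X^\sing$, that is, outside a subset of codimension at least $2$. It extends to the normalisation of $T$, which is projective, so it is constant. The set $T\cap\{\lambda=0\}$ has dimension $n-2>s$, so it contains a point with $\nabla F(y)\neq0$. Evaluating there gives $\mu=1$.

The entries of $\lambda^{-1}\big(\nabla F(y+\lambda P)-\nabla F(y)\big)$ are thus polynomials vanishing on $T_P$. Modulo $\lambda$ they are the entries of $H(y)P$. This proves (a).

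(b) Along a multiple component $E$ we have $\nabla F_P=c\,\nabla F$, where $c$ is homogeneous of degree $-1$ and regular on $E\smallsetminus X^\sing$. As in (a), the product of $c$ with any linear form is constant on $E$. Since $\dim E\geq1$, this forces $c=0$.

(c) We have $\rho(P)<\delta=\deg R_P$. So either $R_P$ has a multiple component, or $\pi_P$ is not generically injective on $R_P$, in which case $T_P\neq\emptyset$. Now apply (b) or (a).
\end{proof}

Let $\Lambda\cong\bP^3$ be a general linear subspace of $\bP^{n+1}$. Then $S=X\cap\Lambda$ is a smooth surface contained in $X^\sm$; for $n=2$ it is $X$ itself. Define the scheme
$$I=\{(y,Q)\in S\times\bP^{n+1}\mid H(y)Q=0\},$$
and let $q:I\to\bP^{n+1}$ be the second projection. This is the part over $S$ of the classical correspondence between the Hessian and the Steinerian. The fibre of $q$ over $P\in U$ is $\Sigma_P\cap\Lambda$. By Proposition \ref{prop:gradient}(c),
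\begin{equation}\label{eq:contained}
\cW(X)\subset q(I).
\end{equation}

\begin{lem}\label{lem:dimI}
We have $\dim I\leq s+2$.
\end{lem}
\begin{proof}
The Gauss map $\gamma$ of $X^\sm$ contracts no complete curve, because $\gamma^*\mathcal O(1)=\mathcal O(d-1)$. Cutting with a linear space of codimension $s+1$ disjoint from $X^\sing$, we see that its fibres have dimension at most $s+1$.

For $k\geq1$, let $X_k$ be the set of $y\in X^\sm$ with $\dim\ker H(y)=k$. Euler's formula $H(y)y=(d-1)\nabla F(y)$ shows that this kernel is tangent to $X$ and does not contain $y$. So $d\gamma$ has rank at most $n-k$ on $X_k$. By generic smoothness $\dim\gamma(X_k)\leq n-k$, whence $\dim X_k\leq n-k+s+1$ and $\dim(S\cap X_k)\leq s+3-k$. The fibres of $I$ over $S\cap X_k$ have dimension $k-1$.
\end{proof}

For smooth $X$ we also need to know that a non--uniform point lies on many bitangent lines.

\begin{lem}\label{lem:many}
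Let $X$ be smooth, let $P\in\cW(X)$, and assume that $R_P$ is reduced. Then
$$\deg T_P\geq d(d-2)\qquad\text{and}\qquad\delta-\rho(P)\geq\tfrac12\,d(d-2).$$
\end{lem}
\begin{proof}
For a component $B$ of $B_P$, let $k_B$ be the number of points of $R_P$ over a general point of $B$. The ramification divisor $R_P$ is reduced, so the local monodromy around $B$ is a product of $k_B$ disjoint transpositions. Projecting $R_P$ and $T_P$ to $B_P$, we find
$$\delta-\rho(P)=\sum_B(k_B-1)\deg B,\qquad\deg T_P=\sum_Bk_B(k_B-1)\deg B .$$

Let $t_1(x),\dots,t_d(x)$ be the roots of $F(x+tP)$. Write $i\sim j$ if $i=j$ or $(i\,j)\in M(\pi_P)$. This is an equivalence relation preserved by $M(\pi_P)$. Its classes have a common size $e$, which is a proper divisor of $d$ since $M(\pi_P)\neq S_d$. Consider the product over ordered pairs
$$\Theta(x)=\prod_{i\not\sim j}\big(t_i(x)-t_j(x)\big).$$
It is single valued, locally bounded, homogeneous, and invariant under translation by $P$. So it is a form of degree $d(d-e)$ on $\bP^n$, with zeros only on $B_P$. Near a general point of $B$, with local equation $z$, two roots that come together differ by a unit times $z^{1/2}$. Hence the order of $\Theta$ along $B$ is the number $c_B\leq k_B$ of those transpositions in the local monodromy which join different classes. Thus
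$$\sum_Bc_B\deg B=d(d-e).$$

Suppose $c_B>0$. Then the local monodromy exchanges two classes, so $c_B\geq e$. If $e=1$, the group contains no transposition, so $c_B=k_B\geq2$. With $e'=\max\{e,2\}$, we obtain
$$\delta-\rho(P)\geq\Big(1-\frac1{e'}\Big)d(d-e),\qquad\deg T_P\geq(e'-1)\,d(d-e).$$
The second bound is at least twice the first, so it is enough to check that $(1-1/e')(d-e)\geq d/2-1$. This is clear for $e=1$. For $2\leq e\leq d/2$ it amounts to $e+d/e\leq2+d/2$, which holds.
\end{proof}

\section{The locus of non--uniform points}\label{sec:count}

We begin with the smooth case, where $I$ is a curve.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $h$ and $p$ be the hyperplane classes of the two factors of $S\times\bP^{n+1}$. This variety has dimension $n+3$, and $I$ is defined in it by $n+2$ equations of class $(d-2)h+p$. By Lemma \ref{lem:dimI}, $I$ is a complete intersection curve. Hence it is Cohen--Macaulay, and
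$$h\cdot I=(n+2)\,d(d-2),\qquad p\cdot I=\binom{n+2}{2}d(d-2)^2 .$$

If $q^{-1}(P)$ is infinite, it contains a component of $I$, on which $h$ has positive degree. As $h$ is nef, this happens for at most $(n+2)d(d-2)$ points $P$.

Let $\cW'$ be the set of the remaining non--uniform points, and let $P\in\cW'$. By Proposition \ref{prop:gradient}(b), $R_P$ is reduced, so Lemma \ref{lem:many} applies. The conditions $\lambda=0$ and $y\in\Lambda$ are $n-1$ linear equations on $T_P$, which has pure dimension $n-1$. By Proposition \ref{prop:gradient}(a) they define a subscheme of the finite scheme $q^{-1}(P)$. The length of a proper linear section is at least the degree \cite[Proposition 7.1]{Fu}. Therefore
\begin{equation}\label{eq:length}
\length q^{-1}(P)\geq\deg T_P\geq d(d-2).
\end{equation}

Let $I'$ be the part of the cycle $[I]$ formed by the components whose image under $q$ is a curve not contained in $X$. It includes every component meeting $q^{-1}(\cW')$. By Corollary \ref{cor:finite} and Lemma \ref{lem:equations}, for general $x_1,x_2$ the form $D=D_{x_1,x_2}$ does not vanish identically on any component of $I'$. By Lemmas \ref{lem:equations} and \ref{lem:many}, it vanishes at every $P\in\cW'$ to order at least $\nu=d(d-2)/2$.

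Let $l$ be a general linear form vanishing at $P$. On each branch of $I$ through a point $z\in q^{-1}(P)$, the order of $D$ is at least $\nu$ times the order of $l$. Since $I$ is Cohen--Macaulay, the intersection number of $D$ with $I'$ at $z$ is at least
$$\nu\cdot\length\big(\mathcal O_{I,z}/(l)\big)\geq\nu\cdot\length\mathcal O_{q^{-1}(P),z}.$$
We sum over $z$ and $P$, and use \eqref{eq:length} and $p\cdot I'\leq p\cdot I$. This gives
$$|\cW'|\cdot\frac{d^2(d-2)^2}{2}\leq2\delta(\delta-1)\binom{n+2}{2}d(d-2)^2,$$
that is, $|\cW'|\leq2(n+1)(n+2)(d^3-2d^2+1)$. Adding $(n+2)d(d-2)$, we stay below $2(n+1)(n+2)d^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:components} and Corollary \ref{cor:linear}, the irreducible components of $\cW(X)$ are sets $L_i\cap U$ with $L_i$ linear.

An irreducible, reduced plane curve has finitely many non--uniform points \cite[Theorem 3.5]{PS}. Applying \eqref{eq:section} to a general plane, we get $\dim L_i\leq n-1$. If $s\geq n-2$, this also gives $\dim L_i\leq s+1$. If $s\leq n-3$, a general linear section of $X$ of codimension $s+1$ is smooth of dimension at least $2$. Then \eqref{eq:section} and Corollary \ref{cor:finite} give $\dim L_i\leq s+1$.

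To bound $r$, suppose that $\cW(X)$ is covered by irreducible projective varieties $Y_\alpha$ of dimension at most $k$. By Lemma \ref{lem:components}, each component of $\cW(X)$ is a component of some $Y_\alpha\cap U_j$ with $1\leq j<\delta$. Lemmas \ref{lem:equations} and \ref{lem:bezout} yield
\begin{equation}\label{eq:count}
r\leq\delta\,(2\delta^2)^k\sum_\alpha\deg Y_\alpha .
\end{equation}

\smallskip
\textbf{The case $s\geq n-2$.} We take the single variety $\bP^{n+1}$, and obtain $r\leq(2d^4)^{n+2}\leq(2d^4)^{s+4}$.

\smallskip
\textbf{The case $s\leq n-3$.} By \eqref{eq:contained} we may take for the $Y_\alpha$ the images of the components of $I$. By Lemma \ref{lem:dimI} we may take $k=s+2$. Embed $S\times\bP^{n+1}$ by $\mathcal O(d-2,1)$. The image has degree $\binom{n+3}{2}d(d-2)^2$, and $I$ is a linear section of it. On each component of $I$ the map $q$ is generically given by a linear projection, which does not increase the degree. Lemma \ref{lem:bezout}, with $a=1$, gives
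$$\sum_\alpha\deg Y_\alpha\leq\binom{n+3}{2}d(d-2)^2\leq\tfrac52\,n^2d^3 .$$
Now \eqref{eq:count} gives $r\leq\frac52n^2d^5(2d^4)^{s+2}\leq n^2(2d^4)^{s+4}$.
\end{proof}

\begin{exa}\label{ex:fermat}
Suppose that a complex reflection preserves $F$, and that its centre $P$, the nontrivial eigenline, is not on $X$. The reflection is then a deck transformation of $\pi_P$. So $M(\pi_P)$ has nontrivial centraliser in $S_d$, and $P$ is non--uniform.

Let $F=\sum x_i^d$ with $d\geq4$ even. The diagonal reflections give the $n+2$ coordinate points $e_i$. For $i<j$ and $\zeta^d=1$, the reflection $(x_i,x_j)\mapsto(\zeta x_j,\zeta^{-1}x_i)$ has centre $\zeta e_i-e_j\notin X$. Hence $|\cW(X)|\geq n+2+d\binom{n+2}{2}$; compare \cite{MTakahashi}.

Now let $0\leq s\leq n-2$, and let $X$ be the cone with vertex $\bP^s$ over the Fermat hypersurface of dimension $n-s-1$. As in \cite{CCM}, a point is non--uniform for $X$ exactly when its projection from the vertex is non--uniform for the base. So $\cW(X)$ has more than $d\binom{n-s+1}{2}$ components, all of dimension $s+1$.
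\end{exa}

For smooth quartics, reflections account for all the non--uniform points.

\begin{lem}\label{lem:quartic}
Let $X$ be a smooth quartic. Then $\cW(X)$ is the set of centres of the reflections of order two preserving $F$.
\end{lem}
\begin{proof}
If $F$ is even in a coordinate $t$, smoothness forces the monomial $t^4$ to appear. So the centre of the reflection $t\mapsto-t$ lies outside $X$, and it is non--uniform by Example \ref{ex:fermat}.

Conversely, let $P\in\cW(X)$. Choose coordinates $(t:x)$ with $P=(1:0)$ and
$$F=t^4+a_2(x)t^2+a_3(x)t+a_4(x).$$
The group $M(\pi_P)$ is not generated by transpositions. So, over some component $B$ of $B_P$, this polynomial has at most two distinct roots. As $\dim B\geq1$, the form $a_2$ vanishes at some $x_0\in B$. Over $x_0$ both the sum of the roots and the sum of their squares are zero, and with at most two distinct values this forces all roots to be zero. Smoothness of $X$ at $(0:x_0)$ gives $\nabla a_4(x_0)\neq0$. On a general disc through $x_0$ the polynomial $F$ is therefore Eisenstein, and $M(\pi_P)$ contains a $4$-cycle.

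Thus $M(\pi_P)$ is cyclic or dihedral, and it preserves a partition $\{t_1,t_2\}$, $\{t_3,t_4\}$ of the roots. Put $G_1=(t-t_1)(t-t_2)$ and $G_2=(t-t_3)(t-t_4)$. Then $G=(G_1+G_2)/2$ and $\Psi=(G_1-G_2)^2/4$ are forms in $(t,x)$, and $F=G^2-\Psi$. Suppose $t_1+t_2\not\equiv0$. Then $\Psi$ is quadratic in $t$ with zero discriminant, so by Gauss's lemma it is divisible by the square of a nonconstant form $g$. This makes $X$ singular along $G=g=0$, a contradiction. Hence $t_2=-t_1$ and $t_4=-t_3$, so $F$ is even in $t$.
\end{proof}

We will use the following consequence of the classification of Shephard and Todd \cite{ST}. An irreducible finite group of rank $k\geq2$ generated by reflections of order two is $S_{k+1}$, a monomial group $G(m,m',k)$, or an exceptional group. Among these exceptional groups, the ones with a basic invariant of degree $3$ or $4$ are $G_{24}$, $G_{29}$ and $G_{33}$. They have ranks $3,4,5$ and contain $21,40,45$ reflections, respectively. Each has a unique quartic invariant up to scalars. That of $G_{29}$ defines a smooth surface \cite{BS}. That of $G_{33}$ defines the Burkhardt quartic, which is singular \cite[Chapter 5]{Hu}.

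\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Let $\Gamma$ be the group generated by the reflections of order two preserving $F$. It is finite \cite{MM}, hence unitary, so distinct reflections of order two have distinct centres. By Lemma \ref{lem:quartic}, their number is $|\cW(X)|$. Put $N=n+2$ and $f(k)=k(2k-1)$, so that $f(N)=(n+2)(2n+3)$. Write $\bC^N=\bigoplus V_i$ and $\Gamma=\prod\Gamma_i$, where $\Gamma_i$ acts irreducibly on $V_i$ and $k_i=\dim V_i$. We allow trivial factors of rank one. A factor of rank one contains at most $f(1)=1$ reflection of order two.

Suppose $k_i\geq2$. Let $x$ be coordinates on $V_i$ and $z$ coordinates on the other summands. Then $F=g_4(x)+\sum z_jg_{3,j}(x)$ modulo $(z)^2$, with $\Gamma_i$-invariant coefficients. Since $X$ is smooth, no nonzero $x\in V_i$ is both a singular point of all quartic invariants and a zero of all cubic invariants. This has two consequences.
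\begin{itemize}
\item The only possible exceptional groups are $G_{24}$, $G_{29}$ and $G_{33}$. For the others, the invariants of degree at most $4$ are polynomials in at most one quadratic form, and we may take for $x$ a zero of it.
\item If $\Gamma_i=G(m,m',k_i)$, then $m\leq4$. Otherwise the invariants of degree at most $4$ are polynomials in $x_1\cdots x_{k_i}$, and we may take for $x$ a coordinate vector.
\end{itemize}
The group $G(m,m',k)$ has at most $m\binom k2+k$ reflections of order two, and $S_{k+1}$ has $\binom{k+1}{2}$. So $\Gamma_i$ has at most $f(k_i)$ of them, unless it is $G_{24}$ or $G_{29}$. In these two cases the excess is $6$ and $12$, hence at most $3k_i$.

Assume that there are at least two summands. We have
$$f(N)-\sum_if(k_i)=2\sum_ik_i(N-k_i).$$
If all $k_i\leq N-2$, this is at least $4N$, while the total excess is at most $3N$. Otherwise the ranks are $N-1$ and $1$; the difference is then $4(N-1)$, and the excess is at most $3(N-1)$. In both cases $|\cW(X)|<f(N)$.

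Assume now that $\Gamma$ is irreducible. If $N=4$, then $|\cW(X)|\leq f(4)=28$ unless $\Gamma=G_{29}$. The quartic invariant of $G_{29}$ is smooth and attains $40$. If $N\geq5$, then $|\cW(X)|\leq f(N)$, and equality requires $\Gamma=G(4,m',N)$ or $\Gamma=G_{33}$. The second case is excluded because $X$ is smooth. In the first, the only quartic invariant up to scalars is $\sum x_i^4$, and it attains the bound by Example \ref{ex:fermat}.
\end{proof}

\end{document}
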